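\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\QED}{\hfill$\blacksquare$}
\newcommand{\F}{\mathbb{F}}

\title{Private Information Delivery by Overlapping Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information delivery (PID), $N$ servers hold $M$ of $K$ messages each, and a user must receive one message without learning its index. Sun bounded the capacity by $1/\lceil \frac KM\rceil\le C\le M/K$, gave conditions on $N$ under which each bound is tight, and found an achievable rate for the remaining values of $N$. We give a short proof of all these results from a single scheme. The message indices are written out $L$ times in a row, and the list is cut into blocks of length $M$, one per server. The user decodes by adding symbols, and the servers encode by substitution. No MDS code, determinant or large field is needed. Over every finite field, and for every message length $L$, the scheme uses $\lceil \frac{LK}{M}\rceil-(L-1)(\lfloor \frac KM\rfloor-1)$ servers and sends $\lceil \frac{LK}{M}\rceil$ symbols, which is the least possible download.
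\end{abstract}

\section{Introduction}
Suppose that $K$ records are spread over $N$ servers, with room for $M$ whole records on each. One record is to be handed to an outside user, who should learn its contents and nothing about which record it is. This is the private information delivery (PID) problem of Sun \cite{PID}. Its capacity $C$ is the best ratio of message length to total download.

For $M=1$, the dining cryptographers protocol \cite{Chaum} is optimal \cite{Anon}. Every server sends a bit that looks random, and the bits add up to the message. The same protocol gives the rate $1/\lceil \frac KM\rceil$ for any $M$. The difficulty is to reach $M/K$ when $M$ does not divide $K$. Sun does this with cyclic storage and a decoding matrix built from a Cauchy matrix over a large enough field. The precoders come from its null space and the inverses of its submatrices, and privacy is verified by a block determinant. We know of no other proof in the literature. Vaidya and Rajan \cite{VR} later studied a variant with coded storage, and their scheme also rests on an MDS code.

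We show that plain sums are enough, provided that consecutive sums may share a term. Take $K=N=3$ and $M=2$. Let the messages be pairs of bits, $W_1=(a_1,a_2)$, $W_2=(b_1,b_2)$, $W_3=(c_1,c_2)$, and let the servers share a uniform bit $z$.
\[
\begin{array}{|c|c|c|c|}\hline
 & \text{Server 1} & \text{Server 2} & \text{Server 3}\\ \hline
\text{Messages held} & W_1,W_2 & W_3,W_1 & W_2,W_3\\ \hline
\text{To deliver } W_1 & a_1+a_2+z & a_2+z & z\\ \hline
\text{To deliver } W_2 & b_1+z & z & b_2+z\\ \hline
\text{To deliver } W_3 & z & c_1+z & c_1+c_2+z\\ \hline
\end{array}
\]
In each case the user receives three independent uniform bits $x_1,x_2,x_3$ and outputs $(x_1+x_2,\;x_2+x_3)$. These are two runs of the dining cryptographers protocol that share the bit $x_2$. The sharing raises the rate from $1/2$ to $2/3$.

Our contribution is the general form of this scheme. It replaces the three achievability proofs of \cite{PID}, and its verification is one induction with two cases (Lemma~\ref{lem:solve}). The converse proofs are shortened as well. They need neither the reduction to distinct servers nor the enumeration of storage patterns used in \cite{PID}.

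Several ingredients are borrowed. From \cite{PID} we keep inequality (\ref{eq:cover}), the observation that each of $\lceil \frac KM\rceil$ servers has a message to itself, the device of setting aside $\lfloor \frac KM\rfloor-1$ servers with disjoint storage, and the use of uniform answers and a fixed decoder to obtain privacy. Cutting a list into equal pieces is the wrap-around rule of scheduling theory \cite{McN}. Solving for the positions that the encoder controls, which the decoder need not know, is the idea behind coding for defective memories \cite{KT} and wet paper codes \cite{Wet}. No result of these papers is assumed below.

\medskip
{\it Notation: We write $[1:n]$ for $\{1,\dots,n\}$, and $X\sim Y$ when $X$ and $Y$ have the same distribution.}

\section{Problem Statement}
We use the model of \cite{PID}, with $1\le M\le K$. The messages $W_1,\dots,W_K$ are independent and uniform on $\F_p^L$, where $\F_p$ is a finite field. Entropies are taken to base $p$. Server $n$ holds the messages indexed by a set $\mathcal S_n\subseteq[1:K]$ of size $M$. All servers know a random variable $Z$ that is independent of the messages, and they know the index $k$ to be delivered.

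Server $n$ sends an answer $A_n^{[k]}$ of $D_n$ symbols, computed from $Z$ and the messages it holds. Write $A^{[k]}=(A_1^{[k]},\dots,A_N^{[k]})$. For every $k$ we require
\begin{align}
&\text{[Correctness]} && H(W_k\mid A^{[k]})=0, \label{eq:corr}\\
&\text{[Privacy]} && (A^{[k]},W_k)\sim(A^{[1]},W_1). \label{eq:priv}
\end{align}
The download is $D=\sum_n D_n$ and the rate is $R=L/D$. The capacity $C$ is the supremum of $R$ over all message lengths, storage sets and schemes. We assume $N\ge\lceil \frac KM\rceil$, since every message has to be stored somewhere.

\section{Results}
Throughout the paper, let
\[
t=\lfloor K/M\rfloor-1,\qquad g=\gcd(K,M).
\]
We first determine the optimal download for each fixed message length, given enough servers.

\begin{theorem}\label{thm:length}
Fix any finite field and any message length $L\ge1$. Every PID scheme has $D\ge LK/M$. If
\begin{equation}
N\ge\lceil LK/M\rceil-(L-1)t, \label{eq:servers}
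\end{equation}
then there is a PID scheme with $D=\lceil LK/M\rceil$.
\end{theorem}

The proof is in Section~\ref{sec:length}. Three choices of $L$ give the three achievable rates of \cite{PID}. The next theorem collects the main results of that paper, with parts (a), (b), (c) containing its Theorems 1, 2, 3 respectively.

\begin{theorem}[Sun \cite{PID}]\label{thm:sun}
Let $N\ge\lceil \frac KM\rceil$. Over any finite field, the following hold.
\begin{enumerate}
\item[(a)] $1/\lceil \frac KM\rceil\le C\le M/K$.
\item[(b)] If $N\ge \frac Kg-(\frac Mg-1)t$, then $C=M/K$. If $N=\lceil \frac KM\rceil$, then $C=1/\lceil \frac KM\rceil$.
\item[(c)] $\displaystyle C\ge\frac{l}{N+(l-1)t}$, where $\displaystyle l=\Big\lfloor\frac{(N-t)M}{K-tM}\Big\rfloor$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:sun}. Sun also showed that (c) is tight in the following settings, which we treat in Section~\ref{sec:examples}.

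\begin{example}
If $M=3$, $K=7$ and $N=4$, then $C=2/5$.
\end{example}

\begin{example}
If $M=4$, $K=5$ and $N\in\{3,4\}$, then $C=(N-1)/N$.
\end{example}

\section{Proof of Theorem \ref{thm:length}}\label{sec:length}

\subsection{Converse: $D\ge LK/M$}
Fix $k$, and let $V$ consist of $Z$ and all messages other than $W_k$. Then $V$ is independent of $W_k$, and it determines the answer of every server that does not hold $W_k$. By (\ref{eq:corr}),
\begin{equation}
L=H(W_k\mid V)\le H(A^{[k]}\mid V)\le\sum_{n:\,k\in\mathcal S_n}D_n. \label{eq:cover}
\end{equation}
Summing over $k$ counts each $D_n$ exactly $M$ times, so $LK\le MD$.

\subsection{Achievability: $D=\lceil LK/M\rceil$}

\subsubsection{Example with $K=8$, $M=3$, $L=3$}
This case is solved in \cite{PID} with six servers and a field of at least $8$ elements. We use six servers and bits. Write the labels $1,\dots,5$ three times, and cut the list into blocks of three.
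\[
\begin{array}{|l|ccc|ccc|ccc|ccc|ccc|}\hline
\text{Block}&\multicolumn{3}{c|}{1}&\multicolumn{3}{c|}{2}&\multicolumn{3}{c|}{3}&\multicolumn{3}{c|}{4}&\multicolumn{3}{c|}{5}\\ \hline
\text{Label}&1&2&3&4&5&1&2&3&4&5&1&2&3&4&5\\ \hline
\text{Round}&\multicolumn{5}{c|}{1}&\multicolumn{5}{c|}{2}&\multicolumn{5}{c|}{3}\\ \hline
\end{array}
\]
For $n\le5$, Server $n$ holds the messages named in block $n$ and sends a bit $x_n$. Server 6 holds $W_6,W_7,W_8$ and sends bits $y_1,y_2,y_3$. The user forms one sum per round:
\[
w_1=y_1+x_1+x_2,\qquad w_2=y_2+x_2+x_3+x_4,\qquad w_3=y_3+x_4+x_5.
\]
The label $2$ occurs in blocks $1,3,4$. To deliver $W_2=(w_1,w_2,w_3)$, the servers take all bits except $x_1,x_3,x_4$ from the common randomness. The first equation then gives $x_1$, the third gives $x_4$, and the second gives $x_3$. We show next that such an order always exists.

\subsubsection{General proof with arbitrary $K,M,L$}\label{sec:general}
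Put $K_1=K-tM$ and $N_1=\lceil LK_1/M\rceil=\lceil LK/M\rceil-Lt$. Then $K_1\ge M$, and (\ref{eq:servers}) says that $N\ge N_1+t$. We use $N_1+t$ servers and leave any others silent. Unused storage is filled arbitrarily.

\medskip\noindent{\bf Storage.}
Label a row of $LK_1$ cells with $L$ consecutive copies of $1,\dots,K_1$, and call the $i$-th copy \emph{round} $i$. Cut the row into $N_1$ consecutive \emph{blocks} of $M$ cells, the last one possibly shorter. For $n\le N_1$, Server $n$ holds the messages named in block $n$. The next $t$ servers divide the remaining $tM$ messages among themselves, $M$ each.

\medskip\noindent{\bf Decoding.}
For $n\le N_1$, Server $n$ sends one symbol $x_n$. For $j\in[1:t]$, Server $N_1+j$ sends $L$ symbols $y_{j,1},\dots,y_{j,L}$. Thus $D=N_1+Lt=\lceil LK/M\rceil$. The user outputs $(w_1,\dots,w_L)$, where
\begin{equation}
w_i=\sum_{n:\ \text{block $n$ meets round $i$}}x_n\;+\;\sum_{j=1}^t y_{j,i},\qquad i\in[1:L]. \label{eq:dec}
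\end{equation}

\medskip\noindent{\bf Encoding.}
For each $k$ we select $L$ symbols, called \emph{pivots}, all sent by servers that hold $W_k$. If $k>K_1$, then $W_k$ was assigned to some Server $N_1+j$, and the pivots are $y_{j,1},\dots,y_{j,L}$. If $k\le K_1$, the pivots are $x_{n_1},\dots,x_{n_L}$, where block $n_i$ contains the cell labelled $k$ in round $i$. These cells are spaced $K_1\ge M$ apart, so $n_1<\dots<n_L$.

\begin{lemma}\label{lem:solve}
For any $(w_1,\dots,w_L)$ and any values of the $D-L$ other symbols, exactly one choice of the pivots satisfies (\ref{eq:dec}).
\end{lemma}

\noindent{\it Proof:} If $k>K_1$, the only unknown in equation $i$ is $y_{j,i}$. Let $k\le K_1$. We show by induction on $i$ that the first $i$ equations have a unique solution for $x_{n_1},\dots,x_{n_i}$, whatever values are given to all other symbols. The case $i=0$ is empty. For $i\ge1$, note that $x_{n_i}$ occurs in equation $i$, and consider the first cell of round $i$.
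\begin{itemize}
\item If block $n_i$ contains this cell, then blocks $n_1,\dots,n_{i-1}$ end before round $i$. So $x_{n_i}$ is the only unknown in equation $i$. Solve this equation first, and then the earlier ones by induction.
\item Otherwise block $n_i$ starts after this cell, so $x_{n_i}$ is absent from the earlier equations. Solve those by induction, and solve equation $i$ last. \QED
\end{itemize}

Let $Z$ be uniform on $\F_p^{D-L}$. To deliver $W_k$, the servers place the entries of $Z$, in order, in the non-pivot positions, and choose the pivots so that (\ref{eq:dec}) outputs $W_k$. A server that sends a pivot knows both $Z$ and $W_k$, so it can compute this solution by itself. Hence (\ref{eq:corr}) holds.

\medskip\noindent{\bf Privacy.}
Both $W_k$ and $Z$ can be read back from $A^{[k]}$, so for each $k$ the map $(W_k,Z)\mapsto A^{[k]}$ is a bijection of $\F_p^D$. Therefore $A^{[k]}$ is uniform. The message $W_k$ is its image under the map (\ref{eq:dec}), which does not depend on $k$. This proves (\ref{eq:priv}) and Theorem~\ref{thm:length}. \QED

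\medskip
{\it Remark: As in \cite{PID}, the scheme uses $(D-L)/L=1/R-1$ random symbols per message symbol, and the answers are independent of the undelivered messages.}

\section{Proof of Theorem \ref{thm:sun}}\label{sec:sun}
(a) Theorem~\ref{thm:length} gives $C\le M/K$. Its case $L=1$ gives $C\ge1/\lceil \frac KM\rceil$.

\medskip\noindent
(b) For $L=M/g$, condition (\ref{eq:servers}) reads $N\ge\frac Kg-(\frac Mg-1)t$, and the download is $K/g$. So the rate $M/K$ is achieved.

If $N=\lceil \frac KM\rceil$, then $(N-1)M<K$. So for each $n$, some message is held by no server other than Server $n$, and (\ref{eq:cover}) gives $D_n\ge L$. Hence $R\le1/N$, which matches (a).

\medskip\noindent
(c) We have $l\ge1$ because $NM\ge K$. The inequality $l(K-tM)\le(N-t)M$ rearranges to $lK/M\le N+(l-1)t$. The right side is an integer, so $\lceil lK/M\rceil\le N+(l-1)t$. Thus (\ref{eq:servers}) holds for $L=l$, and the download is at most $N+(l-1)t$. \QED

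\section{Optimality for Examples 1 and 2}\label{sec:examples}
The stated rates are achievable by Theorem~\ref{thm:sun}(c), so only the upper bounds remain.

\subsection{Example 1: $M=3$, $K=7$, $N=4$}
The servers hold $12<2\cdot7$ copies in all, so some message has a single holder, say Server 4. By (\ref{eq:cover}), $D_4\ge L$. Four messages are absent from Server 4, and each of Servers 1, 2, 3 lacks at least one of these four. By (\ref{eq:cover}) again, any two of $D_1,D_2,D_3$ add up to at least $L$. Hence $D\ge 3L/2+L$ and $R\le2/5$.

\subsection{Example 2: $M=4$, $K=5$, $N\in\{3,4\}$}
Each server lacks a message, so (\ref{eq:cover}) gives $D-D_n\ge L$ for every $n$. Summing over $n$ gives $(N-1)D\ge NL$, that is, $R\le(N-1)/N$.

\section{Discussion}
An MDS code allows \emph{any} $L$ symbols to serve as pivots, whereas PID needs only one set of pivots per message. For the cyclic storage of \cite{PID}, one could exploit this through the matrices of Hollmann and Tolhuizen \cite{HT}, which exist over every field and in which any $L$ cyclically consecutive columns are independent. That would remove the large field at the price of a separate matrix construction. Here the storage and the decoder are read off the same list, and no code has to be constructed.

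We do not determine $C$ for all intermediate $N$. The bound in Theorem~\ref{thm:sun}(c) is not always the answer, a point left open in a footnote of \cite{PID}. Take $K=5$, $M=3$, $N=4$. Part (c) gives only $1/2$, even when optimized over the number of servers used. For $j=1,2,3$, let Server $j$ hold $W_j,W_4,W_5$ and send $x_j$. Let Server 4 hold $W_1,W_2,W_3$ and send $y_1,y_2$. The user outputs
\[
(x_1+y_1,\quad x_2+y_1+y_2,\quad x_3+y_2).
\]
For $W_4$ and $W_5$, take the pivots $x_1,x_2,x_3$, one in each equation. For $W_j$ with $j\le3$, take the pivots $x_j,y_1,y_2$. The two equations without $x_j$ determine $y_1,y_2$, and the remaining one determines $x_j$. The encoding and privacy arguments of Section~\ref{sec:general} now apply unchanged, so $C=3/5=M/K$. This uses one server fewer than the threshold in part (b). It would be interesting to find, for all $K$ and $M$, the least $N$ at which the capacity reaches $M/K$.

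\end{document}
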